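\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{{\cal F}}
\newcommand{\X}{{\bf X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\II}{{\rm i}}
\newcommand{\eop}{\hfill $\Box$\medskip}
\newcommand{\Proof}{\noindent{\bf Proof.} }
\begin{document}

\begin{center}
{\Large\bf From reflection positivity to fractional stochastic calculus. The barrier $\alpha=\frac14$ for the L\'evy area is universal}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
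Let $X$ be a $d$-dimensional process with stationary increments and H\"older exponent $\alpha$ which is reflection positive in the sense of Osterwalder and Schrader. Examples are fractional Brownian motion with $\alpha\le1/2$, functions of stationary reversible Markov processes, and continuum limits of long-range ferromagnetic chains at any coupling.

We prove that the L\'evy areas of the polygons inscribed in $X$ converge if and only if $\alpha>1/4$, unless $X$ looks like a straight line at small scales. Thus no reflection positive interaction, weak or strong, can remove the divergence found by Coutin and Qian in the Gaussian case. For ergodic self-similar processes with $\alpha<1/4$ we show that the divergent part is always a non-degenerate Brownian motion. As an application, Brownian motion on the Sierpinski gasket of $\R^D$ has a L\'evy area in this sense exactly when $D\le12$.
\end{quote}

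\tableofcontents

\section{Introduction}

Stratonovich calculus has a simple meaning: one replaces the driving path by an inscribed polygon, solves an ordinary differential equation, and lets the mesh go to zero. Rough path theory \cite{Lyo,FV} tells us what has to be checked when the path is rougher than Brownian motion: finitely many iterated integrals of the polygons must converge. The first of these is the {\em L\'evy area}. For a path $X$ in $\R^d$ with increments $X_{s,t}=X_t-X_s$, it reads
\begin{equation}
A_n:=\frac12\sum_{k=0}^{n-1}X_{0,\frac kn}\wedge X_{\frac kn,\frac{k+1}n},\qquad x\wedge y:=x\otimes y-y\otimes x.
\end{equation}

For fractional Brownian motion (fBm) with Hurst index $\alpha$, Coutin and Qian \cite{CQ} proved that the polygonal areas converge if and only if $\alpha>1/4$. Below this barrier, rough paths over fBm still exist \cite{LV,Unt2,NT}, but they cannot be local functions of the path \cite{CF,Han}. The rescaled area becomes a Brownian motion \cite{Unt1}, and Hairer \cite{Hai} extended this to the whole rough path. These negative results all use the Gaussian structure of fBm. Outside the Gaussian world, Hambly and Lyons \cite{HL} constructed an area for Brownian motion on the planar Sierpinski gasket. Bass, Hambly and Lyons \cite{BHL} then did so for reversible Markov processes with exponent $\alpha>1/4$. We know of no general converse to their theorem.

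Magnen and Unterberger \cite{MU} proposed to cure the divergence by constructive field theory, weighting the Gaussian measure with an interaction that penalizes the area. In their model the limiting path is again fBm. Its finite area is inherited from the cut-off theory, while the polygons inscribed in it still have divergent areas. One may hope that another interaction, possibly a strong one, would produce a non-Gaussian path with exponent $\alpha\le1/4$ whose own polygons converge. We show that this is incompatible with the basic positivity axiom of Euclidean field theory \cite{OS,GJ}.

\begin{Definition}[reflection positivity]\label{def:RP}
A process $X=(X_t)_{t\in\R}$, continuous in probability, is {\em reflection positive} if:
\begin{itemize}
\item[(a)] $(X_{gs,gt})_{s,t}$ has the same law as $(X_{s,t})_{s,t}$ for every isometry $g:t\mapsto\pm t+h$;
\item[(b)] $\E[\Phi(X_{0,t_1},\ldots,X_{0,t_k})\,\Phi(X_{0,-t_1},\ldots,X_{0,-t_k})]\ge0$ for all $t_1,\ldots,t_k\ge0$ and all bounded real Borel functions $\Phi$.
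\end{itemize}
\end{Definition}

We say that $X$ {\em has exponent} $\alpha\in(0,\frac12]$ if
\begin{equation}\label{eq:mom}
\|X_{0,t}\|_p\le K_p\,t^\alpha\qquad\text{for all } 0\le t\le1,\ p<\infty .
\end{equation}
We then work with a continuous version. We call $X$ {\em flat} if, along some sequence $\delta\to0$, the processes $(\delta^{-\alpha}X_{0,\delta t})_{t\in\R}$ converge in law to a process whose path lies a.s. on a (possibly random) straight line. A self-similar process of index $\alpha$ is flat only if its own path lies on a line, and then it has no area at all.

\begin{Theorem}\label{th:main}
Let $X$ be a reflection positive process in $\R^d$ with exponent $\alpha$.
\begin{itemize}
\item[(i)] If $\alpha>1/4$, there is a geometric rough path $\X$ over $X$ on $[0,1]$ with the following property. As the mesh of a deterministic partition $\pi$ goes to $0$, the step-$3$ signature of the polygon with vertices $(X_t)_{t\in\pi}$ converges to $\X$, in every $L^r$, for the $\beta$-H\"older rough path distance, $1/4<\beta<\alpha$. In particular $A_n$ converges.
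\item[(ii)] If $\alpha\le1/4$ and $X$ is not flat, then no subsequence of $(A_n)$ converges in probability. If $\alpha<1/4$, there are moreover constants $c,C_r>0$ such that, for all large $n$,
\begin{equation}\label{eq:order}
\P\big(|A_n|\ge c\,n^{\frac12-2\alpha}\big)\ge c,\qquad \|A_n\|_r\le C_r\,n^{\frac12-2\alpha}.
\end{equation}
\end{itemize}
\end{Theorem}

Part (i) extends \cite{BHL} beyond the Markov setting. The main new statement is (ii), which needs no Gaussian structure, Markov property, mixing or small parameter. It concerns inscribed polygons of uniform mesh, so it does not rule out areas defined by other means, such as that of \cite{MU}.

The form of the divergence is universal too. Let $X^{(n)}$ be the polygon with vertices $X_{k/n}$, and identify $x\wedge y$ with the Lie bracket $[x,y]$ in the tensor algebra.

\begin{Theorem}\label{th:clt}
Let $X$ be reflection positive and self-similar of index $\alpha\in(0,\frac14)$, with ergodic increments and finite moments of all orders. Assume that no proper subspace of $\R^d$ contains $X_{0,1}$ almost surely. Then, for $\frac15<\beta<\frac14$, the step-$4$ signature of $n^{\alpha-1/4}X^{(n)}$ converges in law in the $\beta$-H\"older rough path topology to
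\begin{equation}
{\bf W}_{s,t}=\exp\Big(W_{s,t}+\frac12\int_s^t[W_{s,v},dW_v]\Big),
\end{equation}
where $W$ is a centered Brownian motion in $\Lambda^2\R^d$ with non-degenerate covariance.
\end{Theorem}

For mollified fBm, such a pure area limit is the theorem of Hairer \cite{Hai}. Theorem \ref{th:main} also shows that the condition of \cite{BHL} is sharp on fractals.

\begin{Corollary}\label{cor:fractal}
Let $X$ be a stationary $\mu$-symmetric diffusion on a compact set $K\subset\R^d$, with transition density $p_t$. Assume that for some $d_f>1$ and $d_w\ge2$, and for all $x,y\in K$, $r>0$, $0<t\le1$, $p<\infty$,
\begin{equation}\label{eq:hk}
\mu(B(x,r))\le Cr^{d_f},\qquad p_t(x,y)\le Ct^{-d_f/d_w},\qquad \E_x|X_t-x|^p\le C_p\,t^{p/d_w}.
\end{equation}
Then $A_n$ converges in probability if and only if $d_w<4$. For Brownian motion on the Sierpinski gasket of $\R^D$, $D\ge2$, this happens if and only if $D\le12$.
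\end{Corollary}

Some ingredients of the proofs are classical. The transfer operators come from \cite{OS,Kle}. That reflection-odd observables are negatively correlated is familiar from the topological charge in gauge theory \cite{Sei}. Proposition \ref{prop:odd} replaces the Lyons--Zheng decomposition \cite{LZ}, and Proposition \ref{prop:KV} is an analogue of the Kipnis--Varadhan theorem \cite{KV}. Lemma \ref{lem:supp} adapts the principle that an ergodic self-adjoint positivity preserving semigroup improves positivity \cite{Sim}. The key new step is the rigidity statement, Theorem \ref{th:rigid}.

The article is organized as follows. Section 1 sets up the problem and explains the mechanism. Section 2 contains general inequalities for reflection positive processes, and section 3 the rigidity theorem. Section 4 gives the upper bounds and proves Theorem \ref{th:main} (i). Section 5 describes the models covered and deduces Corollary \ref{cor:fractal}. The remaining proofs are in section 6.

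\medskip\noindent{\bf Notations.}
\begin{enumerate}
\item A {\em functional} is a measurable function of the increments of $X$. An isometry $g$ acts on functionals by substituting $X_{gs,gt}$ for $X_{s,t}$. We write $\tau_h$ for the translation by $h$, $\theta$ for $t\mapsto-t$, and $S_N(F):=\sum_{k=0}^{N-1}\tau_kF$.
\item $\F_I$ is the $\sigma$-field generated by the increments inside the interval $I$. A functional $F$ is {\em odd}, resp. {\em even}, {\em on $I$} if it is $\F_I$-measurable and the reflection about the midpoint of $I$ sends it to $-F$, resp. $F$.
\item $\|\cdot\|_r$ is the $L^r$ norm. Constants $C,c$ change from line to line, and never depend on the mesh.
\end{enumerate}

\section{Statement of the problem and heuristics}

\begin{Definition}[area of a closed polygon]
For real numbers $t_0,\ldots,t_k$, and with $t_{k+1}:=t_0$, let
\[
[t_0,\ldots,t_k]:=\frac12\sum_{i=0}^kX_{t_i}\wedge X_{t_{i+1}} .
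\]
If $B$ is an antisymmetric bilinear form on $\R^d$, then $[\,\cdots]_B$ is the real number obtained by putting $B$ in place of $\wedge$.
\end{Definition}

These areas depend only on the increments. For instance $A_n=[0,\frac1n,\ldots,1]$ and $[s,r,t]=\frac12X_{s,r}\wedge X_{r,t}$. We shall compare a polygon with a shifted copy of itself by means of the quadrilaterals
\begin{equation}
u(s,t):=[s,s+1,t+1,t].
\end{equation}
Expanding the definition gives
\begin{align}
u(s,t)&=u(s,r)+u(r,t)+(1-\tau_1)[s,r,t],\label{eq:cocycle}\\
\theta u(s,t)&=-\tau_{-1}u(-s,-t),\qquad u(s,s+1)=0,\label{eq:refl}\\
S_n(u(0,t))&=(1-\tau_t)[0,1,\ldots,n]+\tfrac12X_{t,n}\wedge(X_{0,t}+X_{n,n+t}).\label{eq:strip}
\end{align}
For $0<t\le1$, the functional $u(0,t)$ is even on $[0,1+t]$, because the reflection permutes its four vertices cyclically.

Here is the mechanism. The difference $A_{2n}-A_n$ is a sum of $n$ triangles of size $n^{-2\alpha}$, each odd on its own interval. Reflection positivity makes them negatively correlated, so their sum is at most of order $n^{1/2-2\alpha}$. This explains convergence for $\alpha>1/4$.

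The lower bound is more delicate, since negative correlations may cancel the fluctuations completely. The increments of $X$ are odd too, and their sum is much smaller than the square-root law predicts. The same happens to the area of a discrete-time random walk on a finite tree drawn in the plane, which stays bounded. So the continuity of time has to be used.

Suppose that such a cancellation occurs. By (\ref{eq:strip}), the quadrilaterals $u(s,t)$ are then coboundaries. We shall see that this produces a reflection positive process in the Heisenberg group whose increments over time $1$ have no vertical component. But the support of the increment of such a process does not depend on the elapsed time. Hence no increment has a vertical component, and all triangles are degenerate.

\section{Reflection positive fields}

\subsection{Transfer operators}

Besides $\R^d$, we need as state space the Heisenberg group ${\mathbb G}_B=\R^d\times\R$, with product
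\[
(x,a)(x',a')=(x+x',\,a+a'+\tfrac12B(x,x')).
\]
Definition \ref{def:RP} applies verbatim with $X_{s,t}=X_s^{-1}X_t$.

We shall also need to {\em add an origin} to the process. Let $\chi$ be either the identity map of the state space, or a character $x\mapsto e^{\II\xi\cdot x}$ of $\R^d$. Let $U$ be independent of $X$ and distributed according to the Haar measure of the target group of $\chi$. This is Lebesgue measure in the first case, and the uniform probability on the circle in the second. Put $U_t:=U\chi(X_{0,t})$, add the variables $(U_t)_{t\in I}$ to $\F_I$, and let $gU_t:=U_{gt}$. Isometries still preserve the measure, since Haar measure is right invariant. As $\theta U=U$, integrating (b) over $U$ shows that $\E[\theta F\cdot F]\ge0$ still holds for real $F\in L^2(\F_{[0,\infty)})$.

The following construction applies with or without an origin. Let ${\cal H}$ be the Hilbert space obtained from $L^2(\F_{[0,\infty)})$, by quotient and completion, for the form
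\[
\langle F,F'\rangle:=\E[\,\overline{\theta F}\cdot F'\,].
\]
Its norm $\|\cdot\|$ is bounded by the $L^2$ norm. We denote a functional and its class by the same letter.

\begin{Lemma}[Osterwalder--Schrader]\label{lem:OS}
Let $h\ge0$, $\rho(t)=h-t$, and let $G$ be bounded and $\F_{[0,h]}$-measurable. Then $F\mapsto G\cdot\tau_hF$ induces an operator $T_h[G]$ on ${\cal H}$, of norm $\le\|G\|_\infty$, with adjoint $T_h[\overline{\rho G}]$. Moreover $T_h:=T_h[1]=e^{-h{\sf H}}$ for a self-adjoint operator ${\sf H}\ge0$.
\end{Lemma}

\Proof The formula for the adjoint follows by applying $\rho$ under the expectation, since $\rho\theta=\tau_h$ and $\rho\tau_h=\theta$. Put $R=T_h[\overline{\rho G}]\,T_h[G]$ and $m_k=\langle F,R^{2^k}F\rangle$. The Schwarz inequality gives $m_k\le\|F\|\,m_{k+1}^{1/2}$, while $m_k\le\|G\|_\infty^{2^{k+1}}\|F\|_2^2$. Iterating, $m_0\le\|G\|_\infty^2\|F\|^2$, which is the norm bound. Finally $(T_h)$ is a semigroup of self-adjoint contractions, strongly continuous because $X$ is continuous in probability. \eop

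If $F\in L^2$ is real and odd, resp. even, on $[0,L]$, then $\tau_{-L}F=\mp\theta F$. Therefore
\begin{equation}\label{eq:sign}
\E[F\cdot\tau_tF]=\mp\langle F,T_{t-L}F\rangle,\qquad t\ge L,
\end{equation}
which is $\le0$, resp. $\ge0$.

\subsection{Odd and even functionals}

In the rest of this section the underlying measure is a probability, and functionals are real unless otherwise stated.

\begin{Proposition}[sums of odd functionals]\label{prop:odd}
Let $F_1,\ldots,F_n$ be odd on intervals $I_1,\ldots,I_n$ with disjoint interiors, and let $S=\sum_iF_i$. Then:
\begin{itemize}
\item[(i)] $\E S^2\le3\sum_i\E F_i^2$;
\item[(ii)] $\E e^{S}\le\exp\big(2\sum_i\|F_i\|_\infty^2\big)$;
\item[(iii)] $\|S\|_r\le C_r\big(\sum_i\|F_i\|_{2r}^2\big)^{1/2}$ for $r\ge2$, with $C_r$ depending only on $r$.
\end{itemize}
\end{Proposition}

\Proof Filling the gaps with zero functionals, we may assume $I_i=[t_i,t_{i+1}]$ and $t_1=0$. Put $h_i=t_{i+1}-t_i$ and $v_i=\tau_{-t_i}F_i$.

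(i) Let $w_i=\tau_{-t_i}\sum_{j\ge i}F_j$ and $V_i=\|w_i\|_2^2+\|w_i\|^2$. Write $v=v_i$, $w=w_{i+1}$, $T=T_{h_i}$. In ${\cal H}$ we have $w_i=v+Tw$. By oddness, $\E[F_i\sum_{j>i}F_j]=-\langle v,w\rangle$. Hence
\[
V_i-V_{i+1}=\E F_i^2+\|v\|^2-2\langle v,(1-T)w\rangle-\langle w,(1-T^2)w\rangle .
\]
Since $0\le T\le1$, we have $1-T^2\ge(1-T)^2$. So the last two terms add up to at most $\|v\|^2$, and $V_i-V_{i+1}\le3\,\E F_i^2$. Sum over $i$.

(ii) On a real Hilbert space, let $0\le T\le1$ and let $A$ be antisymmetric. For unit vectors $x,y$,
\[
\langle x,Ty\rangle\le\tfrac14\langle x+y,T(x+y)\rangle\le1-\tfrac14\|x-y\|^2,\qquad\langle x,Ay\rangle=\langle x-y,Ay\rangle .
\]
It follows that $\|T+A\|\le1+\|A\|^2$. Apply this to $T=T_{h_i}$ and $A=T_{h_i}[v_i]$, and put $b=\|F_i\|_\infty$. If $b\le1$, then
\[
\|T_{h_i}[e^{v_i}]\|\le1+b^2+(e^b-1-b)\le e^{2b^2}.
\]
If $b>1$, the trivial bound $e^b$ is even better. We conclude with $\E e^S=\langle1,T_{h_1}[e^{v_1}]\cdots T_{h_n}[e^{v_n}]1\rangle$.

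(iii) Put $\sigma_i=\|F_i\|_{2r}$ and $\sigma^2=\sum_i\sigma_i^2$. Cut $F_i$ into the pieces on which $|F_i|\le\sigma_i$ (for $j=0$) and $2^{j-1}\sigma_i<|F_i|\le2^j\sigma_i$ (for $j\ge1$). These pieces are odd. Let $S^j$ be the sum over $i$ of the $j$-th pieces. By (i), $\|S^j\|_2\le C\sigma2^{-j(r-1)}$. By (ii), applied to all real multiples of $S^j$, we have $\|S^j\|_{4r}\le C\sigma2^j$. H\"older's inequality then gives $\|S^j\|_r\le C\sigma2^{-j/2}$, which is summable. \eop

We apply these bounds to vector-valued functionals coordinatewise.

\begin{Corollary}\label{cor:poly}
Assume (\ref{eq:mom}), and let $F=[t_0,\ldots,t_k]$ with rational $t_i$. Then $\|S_N(F)\|_r\le C\sqrt N$, where $C$ depends only on $d$, $r$, the $t_i$ and the constants $K_p$.
\end{Corollary}

\Proof $F$ is a linear combination of terms $x\wedge y$, where $x,y$ are the increments over two cells of a common regular grid. Such a term is odd on the convex hull of the two cells. Split the sum $S_N$ into finitely many arithmetic progressions along which these hulls do not overlap, and apply Proposition \ref{prop:odd} (iii). \eop

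\begin{Lemma}[weighted sums]\label{lem:weight}
Assume (\ref{eq:mom}). Let $F_i$ be odd on intervals $[a_i,b_i]\subset[s,t]\subset[0,1]$ with disjoint interiors. Let $y$ be a coordinate of $X$, and $Y_i=\frac12(y_{s,a_i}+y_{s,b_i})$. Then
\[
\Big\|\sum_iY_iF_i\Big\|_r\le C\,|t-s|^\alpha\sigma,\qquad\sigma:=\Big(\sum_i\|F_i\|_{4r}^2\Big)^{1/2}.
\]
\end{Lemma}

\Proof Add an origin on the circle, with $U_v=Ue^{\II\xi y_{0,v}}$. The variable $U_se^{\II\xi Y_i}=U_{a_i}e^{\II\xi y_{a_i,b_i}/2}$ is even on $[a_i,b_i]$. Proposition \ref{prop:odd} (iii), applied to real and imaginary parts, gives $\|\sum_ie^{\II\xi Y_i}F_i\|_{2r}\le C\sigma$ uniformly in $\xi$.

Fix $\varphi\in C_c^\infty(\R)$ with $\varphi(x)=x$ on $[-1,1]$. By Fourier inversion, $\|\sum_iR\varphi(Y_i/R)F_i\|_{2r}\le CR\sigma$ for every $R>0$. This sum equals $\sum_iY_iF_i$ on the event $M:=\max_i|Y_i|\le R$. Let $R_k=2^k|t-s|^\alpha$. Kolmogorov's criterion gives $\P(M>R_k)\le C2^{-4rk}$. Decomposing according to the first $k\ge0$ with $M\le R_k$, and using H\"older's inequality, we obtain the bound $C\sum_k2^{-2k}R_k\sigma$. \eop

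For even functionals, the sign in (\ref{eq:sign}) gives a different kind of information. A small variance over one long stretch of time controls all shorter ones.

\begin{Lemma}[sums of even functionals]\label{lem:even}
Let $F\in L^2$ be even on $[0,L]$, with $L\le2$. Then for $N\le n$,
\[
\E S_N(F)^2\le\frac Nn\,\E S_n(F)^2+2\,\E F^2 .
\]
\end{Lemma}

\Proof Put $\gamma(m)=\E[F\tau_mF]$. Then $\frac1n\E S_n^2=\gamma(0)+2\sum_{m\ge1}(1-\frac mn)_+\gamma(m)$. For $m\ge2$ we have $\gamma(m)\ge0$ by (\ref{eq:sign}), so these terms increase with $n$. Hence $\frac1N\E S_N^2\le\frac1n\E S_n^2+\frac2N|\gamma(1)|$, and $|\gamma(1)|\le\E F^2$. \eop

\subsection{A central limit theorem}

\begin{Proposition}\label{prop:KV}
Assume that the increments of $X$ are ergodic. Let $F\in L^2$ be odd on $[0,h]$, with values in a finite-dimensional space. Then the finite-dimensional laws of $t\mapsto n^{-1/2}\sum_{0\le k<nt}\tau_{kh}F$ converge to those of a centered, possibly degenerate, Brownian motion.
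\end{Proposition}

\Proof By truncation and Proposition \ref{prop:odd} (i), we may assume that $F$ is bounded. Suppose first that $F$ is real. Put $T=T_h$, $A=T_h[F]$, $Q=T_h[F^2]$ and $v=A1$. By the mean ergodic theorem, $\ker(1-T)=\ker{\sf H}$ consists of the multiples of $1$. By (\ref{eq:sign}) and monotone convergence,
\[
0\le\sigma^2:=\lim_{n\to\infty}\frac1n\E\Big(\sum_{k<n}\tau_{kh}F\Big)^2=\E F^2-2\sum_{k\ge0}\langle v,T^kv\rangle .
\]
So $v=(1-T)^{1/2}v'$ for a real vector $v'\perp1$, and $\sigma^2=\E F^2-2\|v'\|^2$.

Since $F$ is odd, the operator
\[
T^\eps:=T_h[e^{\II\eps F}]=T+\II\eps A-\tfrac12\eps^2Q+O(\eps^3)
\]
is a self-adjoint contraction. We claim that
\begin{equation}\label{eq:claim}
(T^\eps)^n1\to e^{-\sigma^2t/2}\,1\quad\text{in ${\cal H}$, when }\eps\to0,\ n\eps^2\to t .
\end{equation}
Let $K^\eps=\eps^{-2}(1-T^\eps)\ge0$. Fix $z>0$ and put $f_\eps=(z+K^\eps)^{-1}1$. Both $\|f_\eps\|$ and $\langle f_\eps,K^\eps f_\eps\rangle$ are at most $1/z$. Moreover
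\[
1-T=2(1-T^\eps)-(1-T^{2\eps})+O(\eps^2)\le2\eps^2K^\eps+C\eps^2 ,
\]
so $\|(1-T)^{1/2}f_\eps\|\le C|\eps|$. Every weak limit point of $f_\eps$ is therefore of the form $\kappa1$.

For a real vector $w\in{\cal H}$,
\[
K^\eps(1+\II\eps w)=\II\eps^{-1}(1-T)^{1/2}\big((1-T)^{1/2}w-v'\big)+Aw+\tfrac12Q1+O(\eps).
\]
Test the equation $(z+K^\eps)f_\eps=1$ against $1+\II\eps w$, and use $\langle Aw,1\rangle=-\langle w,v\rangle$. In the limit,
\[
\big|1-\kappa\big(z-\langle w,v\rangle+\tfrac12\E F^2\big)\big|\le C\,\|(1-T)^{1/2}w-v'\| ,
\]
with $C$ independent of $w$. Letting $(1-T)^{1/2}w\to v'$ gives $\kappa=(z+\sigma^2/2)^{-1}$. This holds for every $z>0$, so the spectral measure of $K^\eps$ in the vector $1$ converges to the Dirac mass at $\sigma^2/2$. This proves (\ref{eq:claim}).

In general, the joint characteristic function of the sums over consecutive time blocks is $\langle1,(T_1^\eps)^{n_1}\cdots(T_m^\eps)^{n_m}1\rangle$, where $T_l^\eps$ is built from a linear form in $F$. All factors are contractions, so (\ref{eq:claim}) may be applied to each in turn. The limit is that of independent Gaussian increments. \eop

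\section{Supports and rigidity}

\begin{Lemma}[the support does not depend on time]\label{lem:supp}
Let $Y$ be a reflection positive process in ${\mathbb G}_B$. Then the support of the law of $Y_{0,h}$ is the same for all $h>0$.
\end{Lemma}

\Proof Add a Lebesgue distributed origin, $U_t=UY_{0,t}$. The measure induced by $(U_0,U_h)$ has support $\{(x,xy):x\in{\mathbb G}_B,\ y\in{\rm supp}\,Y_{0,h}\}$. So it suffices to show, for bounded open sets $V,V'$, that
\[
m(h):=\E[\one_V(U_0)\one_{V'}(U_h)]
\]
vanishes for all $h>0$ as soon as it vanishes for one $h_0>0$.

Let $e=\one_V(U_0)$ and $e'=\one_{V'}(U_0)$, viewed in ${\cal H}$. Let $P=T_0[e]$, which is an orthogonal projection. Then $Pe=e$ and $m(h)=\langle e,T_he'\rangle$. If $m(h_0)=0$ and $0<s<h_0$, the functional $\one_V(U_0)\one_V(U_s)\one_{V'}(U_{h_0})$ vanishes almost everywhere. Its class in ${\cal H}$ is $PT_sf$, where $f:=PT_{h_0-s}e'$. Hence $\langle f,e^{-s{\sf H}}f\rangle=0$, which forces $f=0$. Consequently $m(h_0-s)=\langle e,f\rangle=0$.

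Thus $m$ vanishes on $(0,h_0)$. It is real-analytic on $(0,\infty)$ by the spectral theorem, so it vanishes identically. \eop

\begin{Theorem}[rigidity]\label{th:rigid}
Let $X$ be a reflection positive process in $\R^d$ satisfying (\ref{eq:mom}), and let $B$ be an antisymmetric bilinear form. Assume that for every dyadic $t\in(0,1)$,
\begin{equation}\label{eq:bounded}
\sup_N\E\,S_N(u_B(0,t))^2\le2\,\E\,u_B(0,t)^2 .
\end{equation}
Then almost surely $B(X_{s,r},X_{r,t})=0$ for all $s,r,t$.
\end{Theorem}

\Proof We drop the index $B$. By continuity in $L^2$, (\ref{eq:bounded}) holds for all $t\in[0,1]$. Let $\Pi$ be the orthogonal projection in $L^2$ onto the $\tau_1$-invariant functionals. It commutes with all isometries.

\medskip\noindent{\em First step (the quadrilaterals are coboundaries).} Let $u=u(0,t)$, $0\le t\le1$. The means $\bar S_N=\frac1N\sum_{M=1}^NS_M(u)$ are bounded in $L^2$, and
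\[
(1-\tau_1)\bar S_N=u-\tfrac1N\tau_1S_N(u)\to u .
\]
Taking a weak limit point shows that $u\in(1-\tau_1)L^2$. By translation and (\ref{eq:cocycle}), the same is true of every $u(s,t)$. So there is a unique $a(s,t)\in L^2$ with
\begin{equation}\label{eq:a}
(1-\tau_1)a(s,t)=u(s,t),\qquad\Pi a(s,t)=0 .
\end{equation}
Since $S_M(u(s,t))=(1-\tau_M)a(s,t)$, the mean ergodic theorem gives
\begin{equation}\label{eq:future}
a(s,t)=\lim_{N\to\infty}\frac1N\sum_{M=1}^NS_M(u(s,t))\quad\text{in }L^2 .
\end{equation}

\medskip\noindent{\em Second step (a process in the Heisenberg group).} Corollary \ref{cor:poly} shows that $\Pi[s,r,t]=0$ for rational times, hence for all times by continuity. Uniqueness in (\ref{eq:a}) and the identity (\ref{eq:cocycle}) now give Chen's relation
\begin{equation}\label{eq:chen}
a(s,t)=a(s,r)+a(r,t)+\tfrac12B(X_{s,r},X_{r,t}).
\end{equation}
Uniqueness also gives $\tau_ha(s,t)=a(s+h,t+h)$. By (\ref{eq:refl}),
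\[
(1-\tau_1)\,\theta a(s,t)=-\tau_1\theta u(s,t)=u(-s,-t),
\]
so that $\theta a(s,t)=a(-s,-t)$. Again by (\ref{eq:refl}), $a(0,1)=0$.

Define $Y_t=(X_{0,t},a(0,t))\in{\mathbb G}_B$. By (\ref{eq:chen}), $Y_{s,t}=(X_{s,t},a(s,t))$. We have just shown that $gY_{s,t}=Y_{gs,gt}$ for every isometry $g$, so $Y$ satisfies condition (a) of Definition \ref{def:RP}. By (\ref{eq:future}), $Y_{0,t}$ is $\F_{[0,\infty)}$-measurable for $t\ge0$, so $Y$ inherits condition (b) from $X$. Finally, (\ref{eq:bounded}) and (\ref{eq:future}) give $\|a(0,t)\|_2\le\sqrt2\,\|u(0,t)\|_2\to0$ as $t\downarrow0$, so $Y$ is continuous in probability. Thus $Y$ is reflection positive.

\medskip\noindent{\em Third step (conclusion).} The law of $Y_{0,1}$ is carried by the closed set $\R^d\times\{0\}$. By Lemma \ref{lem:supp}, so is that of $Y_{0,h}$ for every $h>0$. Hence $a(s,t)=0$ a.s. for all $s,t$, and the result follows from (\ref{eq:chen}) and the continuity of $X$. \eop

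\section{Power-counting}

The {\em log-signature} of a path is the logarithm of its truncated signature. It lies in the free nilpotent Lie algebra, and its component of degree $2$ is the L\'evy area. Concatenation of paths corresponds to the Baker--Campbell--Hausdorff product, denoted by $*$. Reversing a path changes the sign of its log-signature. Therefore {\em the log-signature of the polygon along a regular partition of an interval $I$ is odd on $I$.}

We use Kolmogorov's criterion for rough paths in the following form \cite[Appendix A]{FV}. Suppose that the levels of a multiplicative functional with values in a free nilpotent group satisfy $\|\X^m_{s,t}\|_r\le C_r|t-s|^{m\gamma}$ for all $r$. Then, for $\beta<\gamma$, it has a $\beta$-H\"older version whose norm has moments bounded in terms of the $C_r$. A family with common constants is tight in the $\beta$-H\"older topology. If two such functionals also satisfy $\|\X^m_{s,t}-{\bf Y}^m_{s,t}\|_r\le C_r\eps|t-s|^{m\gamma}$ for all $r$, their inhomogeneous $\beta$-H\"older distance is $O(\eps)$ in every $L^r$.

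\subsection{Above the barrier}

Here $\frac14<\alpha\le\frac12$, and we truncate at level $3$. Put $\eta=2\alpha-\frac12$, so that $0<\eta\le\alpha$.

\begin{Lemma}\label{lem:pert}
Let $\pi$ be a partition of $[s,t]\subset[0,1]$ into intervals $I_j=[t_{j-1},t_j]$, $1\le j\le N$, with mesh $|\pi|$. Put $x_j=X_{t_{j-1},t_j}$. Let $a_j,c_j$ be random Lie elements of degrees $2$ and $3$, odd on $I_j$, with $\|a_j\|_p\le C_p|I_j|^{2\alpha}$ and $\|c_j\|_p\le C_p|I_j|^{3\alpha}$ for all $p$. Then the component of degree $m$ of
\[
(x_1+a_1+c_1)*\cdots*(x_N+a_N+c_N)-x_1*\cdots*x_N
\]
has $L^r$ norm at most $C|\pi|^\eta|t-s|^{m\alpha-\eta}$.
\end{Lemma}

\Proof By the Baker--Campbell--Hausdorff formula, the difference equals
\[
\sum_ja_j+\sum_jc_j+\frac12\sum_j\big[X_{s,t_{j-1}}+X_{s,t_j}-X_{s,t}\,,\,a_j\big].
\]
We have $(\sum_j|I_j|^{4\alpha})^{1/2}\le|\pi|^\eta|t-s|^{2\alpha-\eta}$. Apply Proposition \ref{prop:odd} (iii) to the first two sums. For the third, use Lemma \ref{lem:weight}, and H\"older's inequality for the term containing $X_{s,t}$. \eop

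\noindent{\bf Proof of Theorem \ref{th:main} (i).} For $I\subset[0,1]$, let $\ell^N(I)$ be the log-signature of the polygon along the partition of $I$ into $N$ equal parts. Fix an integer $M$. For each part $J$, the element $\ell^M(J)$ is odd on $J$. Its component of degree $m$ is a homogeneous polynomial of degree $m$ in $M$ increments, hence is $O(|J|^{m\alpha})$ in every $L^p$. Lemma \ref{lem:pert} gives
\[
\|\ell^{MN}_m(I)-\ell^N_m(I)\|_r\le C_M\,N^{-\eta}|I|^{m\alpha}.
\]
Taking $M=2$ shows that $\ell^{2^k}(I)$ converges in every $L^r$, uniformly in $I$. The limit $\ell(I)$ is odd on $I$, depends continuously on $I$ in $L^r$, and satisfies $\|\ell_m(I)\|_r\le C|I|^{m\alpha}$.

For general $M$, the same bound shows that $\ell^{M2^k}(I)\to\ell(I)$. Hence $\ell([s,t])=\ell([s,v])*\ell([v,t])$ whenever $(v-s)/(t-s)$ is rational, and then for all $v\in[s,t]$ by continuity. So $\X_{s,t}=\exp\ell([s,t])$ is multiplicative.

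Let $\X^\pi$ be the signature of the polygon along a partition $\pi$ of $[0,1]$. Given $s<t$, put $e=\min(|\pi|,t-s)$, and cut $[s,t]$ at the first and last points of $\pi$ that it contains, if any. The outer pieces have length at most $e$. On them, level $m$ of both $\X$ and $\X^\pi$ is $O(e^{m\alpha})$ in every $L^r$. On the inner piece, apply Lemma \ref{lem:pert} with $x_j+a_j+c_j=\ell(I_j)$. Since $\eta\le\alpha$, Chen's relation and H\"older's inequality give
\[
\|\X^{\pi,m}_{s,t}-\X^m_{s,t}\|_r\le Ce^\eta|t-s|^{m\alpha-\eta},\qquad m=1,2,3 .
\]
Choose $\gamma\in(\beta,\alpha)$. As $\alpha-\gamma<\eta$, the right-hand side is at most $C|\pi|^{\alpha-\gamma}|t-s|^{m\gamma}$. Kolmogorov's criterion concludes the proof. \eop

\subsection{Below the barrier}

Here $\alpha<\frac14$, and we truncate at level $4$. We now let $\ell(I)$ denote the log-signature over $I$ of the polygon with vertices $X_k$, $k\in\Z$.

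\begin{Lemma}\label{lem:below}
Assume $\|X_{0,t}\|_p\le K_pt^\alpha$ for $0\le t\le n$ and all $p$. Then for $I\subset[0,n]$ with $|I|\ge1$,
\[
\|\ell_m(I)\|_r\le C|I|^{e_m},\qquad(e_1,e_2,e_3,e_4)=(\alpha,\ \tfrac12,\ \alpha+\tfrac12,\ 1),
\]
with $C$ independent of $n$. The same bounds hold for the levels of the signature.
\end{Lemma}

\Proof Since $e_i+e_j\le e_{i+j}$, the bounds for the signature and for its logarithm are equivalent.

First let $I$ have integer endpoints and length $2^k$. For a dyadic subinterval $J$ of $I$ of length $\ge2$, with halves $J^\pm$, put $b(J)=\ell(J)-\ell(J^-)-\ell(J^+)$. This is odd on $J$, and $\ell_m(I)=\sum_Jb_m(J)$ for $m\ge2$. Moreover $b_m(J)$ is a polynomial, homogeneous of degree $m$, in the components of $\ell(J^\pm)$ of degree less than $m$. Arguing by induction on $m$, we get $\|b_m(J)\|_p\le C|J|^{f_m}$ with $(f_2,f_3,f_4)=(2\alpha,\alpha+\frac12,1)$. Proposition \ref{prop:odd} (iii), applied at each scale, gives
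\[
\|\ell_m(I)\|_r\le C\sum_{j=1}^k2^{(k-j)/2}\,2^{jf_m}\le C\,2^{k\max(f_m,1/2)},
\]
because $f_m\ne\frac12$. This is the claim for $I$.

A general interval is the union of at most two pieces of length $\le1$ and of integer intervals of distinct lengths $2^k$. Chen's relation expresses each level of its signature through products of geometric sums over $k$, which gives the same bounds. \eop

\section{Definition of the models}

Reflection positivity is preserved by linear maps, by rescaling of time, and by limits in law that are continuous in probability. Here are the main examples.

\medskip\noindent{\em Fractional Brownian motion.} For a centered Gaussian process, condition (b) amounts to the positive definiteness of the covariance of $X_{0,s}$ and $X_{0,-t}$, $s,t\ge0$ \cite{GJ}. For fBm it holds exactly when $\alpha\le1/2$ \cite{JNO}. So Theorem \ref{th:main} contains the dichotomy of \cite{CQ} in this range.

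\medskip\noindent{\em Reversible Markov processes.} Let $X_t=f(Z_t)$ be continuous in probability, where $Z$ is a stationary reversible Markov process on any state space. Given $Z_0$, the past and the future are independent and have the same law. So the expectation in (b) is $\E\big[\E[\Phi\,|\,Z_0]^2\big]\ge0$.

\medskip\noindent{\em Interacting long-range chains.} Let $\alpha<1/2$. On a periodic lattice of spacing $\delta$, with an even number of sites, consider spins $x_i\in\R^d$ with weight
\[
\exp\Big(-\sum_{i<j}J_{ij}|x_i-x_j|^2\Big)\prod_i\nu(dx_i).
\]
Here $J$ is the periodization of $\delta^{-2\alpha}|i-j|^{-2-2\alpha}$, and $\nu$ is any finite measure, which may depend on $\delta$. These measures are reflection positive and satisfy Gaussian domination \cite{FILS}. The latter gives $\|x_i-x_j\|_p\le K_p(\delta|i-j|)^\alpha$, uniformly in $\nu$, $\delta$ and the volume. Every continuum and infinite-volume limit of their increments is therefore reflection positive with exponent $\alpha$. By Theorem \ref{th:main} (ii), when $\alpha\le1/4$ no choice of $\nu$ yields a non-flat limit with convergent polygonal areas.

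\medskip\noindent{\em Diffusions on fractals.} These are covered by Corollary \ref{cor:fractal}, which we now deduce from Theorem \ref{th:main}.

\medskip\noindent{\bf Proof of Corollary \ref{cor:fractal}.} The process is reflection positive with exponent $\alpha=1/d_w$, so we only have to show that it is not flat. Let $\delta\le1$, $r=\delta^\alpha$ and $\eps<1<R$. By (\ref{eq:hk}), $\P(|X_{0,\delta}|\le\eps r)\le C\eps^{d_f}$.

Given $X_0\ne X_\delta$, let $\Lambda$ be the line through these two points. The set of points within $\eps r$ of $\Lambda$ and within $Rr$ of $X_\delta$ is covered by $CR/\eps$ balls of radius $2\eps r$. The Markov property and (\ref{eq:hk}) give
\[
\P({\rm dist}(X_{2\delta},\Lambda)\le\eps r)\le CR^{-2}+CR\,\eps^{d_f-1}.
\]
Choose $R$ large and then $\eps$ small. With probability at least $1/2$, uniformly in $\delta$, the triangle $[0,\delta,2\delta]$ then has norm at least $c\,\eps^2\delta^{2\alpha}$. So no limit of the rescaled processes lies a.s. on a line.

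On the gasket of $\R^D$, the bounds (\ref{eq:hk}) follow from the sub-Gaussian heat kernel estimates for nested fractals \cite[\S8]{Bar}, with
\[
d_f=\log_2(D+1),\qquad d_w=\log_2(D+3).
\]
Finally, $d_w<4$ if and only if $D\le12$. \eop

\section{Final bounds}

\subsection{Proof of Theorem \ref{th:main} (ii)}

Let $X^{[n]}_t=n^\alpha X_{0,t/n}$, and let $u^{[n]}$ be the quadrilaterals of this process. Each $X^{[n]}$ is reflection positive and satisfies $\|X^{[n]}_{0,t}\|_p\le K_pt^\alpha$ for $0\le t\le n$. So the family is tight, its limit points are reflection positive with exponent $\alpha$, and moments converge along convergent subsequences.

\medskip\noindent{\em First step (a uniform lower bound).} We claim that there is an integer $J$ such that, for every $n\ge J$, some $t_n\in2^{-J}\Z\cap(0,1)$ satisfies
\begin{equation}\label{eq:lower}
\E\,|S_n(u^{[n]}(0,t_n))|^2>n/J .
\end{equation}
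If not, there is for each $J$ an integer $n_J\ge J$ for which the opposite inequality holds at all $t\in2^{-J}\Z\cap(0,1)$. Along a subsequence, $X^{[n_J]}$ converges in law to a process $X^\infty$.

Fix $N$, a dyadic $t\in(0,1)$, and a coordinate form $B$ of the area. For large $J$, Lemma \ref{lem:even} gives
\[
\E\,S_N\big(u_B^{[n_J]}(0,t)\big)^2\le N/J+2\,\E\,u_B^{[n_J]}(0,t)^2 .
\]
Letting $J\to\infty$, we see that $X^\infty$ satisfies (\ref{eq:bounded}). By Theorem \ref{th:rigid}, any three points of its path are collinear. So $X$ is flat, contrary to the hypothesis.

\medskip\noindent{\em Second step (conclusion).} The times $t_n$ range over a finite set, so Corollary \ref{cor:poly} gives $\|S_n(u^{[n]}(0,t_n))\|_4\le C\sqrt n$. By (\ref{eq:lower}) and the Paley--Zygmund inequality, this sum has norm at least $c\sqrt n$ with probability at least $c$. The last term of (\ref{eq:strip}), written for $X^{[n]}$, is $O(n^\alpha)=o(\sqrt n)$ in $L^2$. Undoing the rescaling, we obtain for all large $n$
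\begin{equation}\label{eq:shift}
\P\big(|A_n-\tau_{t_n/n}A_n|\ge c\,n^{\frac12-2\alpha}\big)\ge c .
\end{equation}

Suppose that $A_n\to A$ in probability along a subsequence. Translations preserve the measure and act continuously in probability. So $\tau_{t_n/n}A_n\to A$ along the same subsequence, which contradicts (\ref{eq:shift}) because $\alpha\le1/4$.

Since $A_n$ and $\tau_{t_n/n}A_n$ have the same law, (\ref{eq:shift}) also gives the first bound in (\ref{eq:order}). The second is Lemma \ref{lem:below} for $X^{[n]}$, with $m=2$. \eop

\subsection{Proof of Theorem \ref{th:clt}}

We keep the notation $\ell$ of \S4.2. By self-similarity, the log-signature of $n^{\alpha-1/4}X^{(n)}$ over $[s,t]$ has the law of $\sum_mn^{-m/4}\ell_m([ns,nt])$, jointly in $s,t$.

\medskip\noindent{\em First step (tightness).} We have $e_m\le m/4$, with strict inequality for $m=1,3$. By Lemma \ref{lem:below}, level $m$ of the rescaled signature is $O(|t-s|^{m/4})$ in every $L^r$. For $|t-s|\le1/n$ this is immediate, since there are at most two straight segments. Hence the family is tight, and the components of degrees $1$ and $3$ tend to $0$.

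\medskip\noindent{\em Second step (degree $2$).} For integers $h,M$,
\[
\ell_2([0,Mh])=\sum_{k<M}\tau_{kh}\,\ell_2([0,h])+[0,h,2h,\ldots,Mh].
\]
By self-similarity and Lemma \ref{lem:below}, the last term has $L^2$ norm at most $Ch^{2\alpha-1/2}\sqrt{Mh}$. The functional $\ell_2([0,h])$ is odd on $[0,h]$, so Proposition \ref{prop:KV} applies to the sum.

Thus, for each $h$, the process $n^{-1/2}\ell_2([0,nt])$ is within $Ch^{2\alpha-1/2}+o(1)$, in $L^2$, of one whose finite-dimensional laws converge to those of a Brownian motion. The covariances of these Brownian motions form a Cauchy sequence as $h\to\infty$. So $n^{-1/2}\ell_2([0,nt])$ converges to a Brownian motion $W$. By Chen's relation, $n^{-1/2}\ell_2([ns,nt])\to W_{s,t}$ jointly in $s,t$, the defect being $O(n^{2\alpha-1/2})$.

\medskip\noindent{\em Third step (degree $4$).} Let $s,t\in N^{-1}\Z$. Cut $[ns,nt]$ into consecutive intervals $I_j$ of length about $n/N$ with integer endpoints; the rounding is negligible by the first step. The Baker--Campbell--Hausdorff formula gives
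\[
\ell_4\Big(\bigcup_jI_j\Big)=\sum_j\ell_4(I_j)+\frac12\sum_{i<j}[\ell_2(I_i),\ell_2(I_j)]+R,
\]
where every term of $R$ contains a factor of degree $1$. For fixed $N$, Lemma \ref{lem:below} gives $R/n\to0$ in $L^2$. The $\ell_4(I_j)$ are odd, so Proposition \ref{prop:odd} (i) shows that $n^{-1}\sum_j\ell_4(I_j)$ is $O(N^{-1/2})$ in $L^2$.

The middle term, divided by $n$, converges to the area of the polygon of mesh $1/N$ inscribed in $W$, jointly with the components of degree $2$. As $N\to\infty$, this area tends to $\frac12\int_s^t[W_{s,v},dW_v]$. The argument applies to any finite set of rational times at once, so every limit point has the law of ${\bf W}$.

\medskip\noindent{\em Fourth step (non-degeneracy).} Suppose that the linear form on $\Lambda^2\R^d$ defined by an antisymmetric form $B$ annihilates $W$. By uniform integrability, $\E\,[0,1,\ldots,n]_B^2=o(n)$. By (\ref{eq:strip}), $\E\,S_n(u_B(0,t))^2=o(n)$ for every $t\in(0,1)$. Letting $n\to\infty$ in Lemma \ref{lem:even} gives (\ref{eq:bounded}).

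By Theorem \ref{th:rigid}, $B$ vanishes almost surely on the linear span of the increments of $X$. This span is translation invariant, hence deterministic by ergodicity. It contains $X_{0,1}$, so it is $\R^d$. Therefore $B=0$. \eop

\end{document}
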